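\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\ora}{\overrightarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Out-degree sequences and subdivisions of complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimum out-degree which forces a subdivision of the complete digraph on $k$ vertices, in digraphs of independence number at most $\alpha$, is $\Theta(k^2\log(2\alpha))$. The case of tournaments is due to Gir\~ao, Popielarz and Snyder. The upper bound comes from a criterion valid for all digraphs: a digraph on at least $Ck^2$ vertices contains such a subdivision whenever $\sum_v \exp(-d^+(v)/Ck^2)\le k^2$. We also prove a converse. Together these determine, up to the value of $C$, which out-degree sequences of length $n$ with entries at most $n/2$ force the subdivision.
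\end{abstract}

\maketitle

\section{Introduction}

Let $\ora{K}_k$ be the digraph on $k$ vertices with all $k(k-1)$ possible edges. A \emph{subdivision} of a digraph $F$ is obtained by replacing its edges with internally disjoint directed paths, and the vertices of $F$ are then the \emph{branch vertices}. We write $T\ora{K}_k$ for any subdivision of $\ora{K}_k$. This paper asks what has to be known about the out-degrees of a digraph in order to guarantee a $T\ora{K}_k$.

For undirected graphs the answer is classical. Bollob\'as and Thomason~\cite{BT}, and Koml\'os and Szemer\'edi~\cite{KS}, proved that average degree $Ck^2$ forces a subdivision of $K_k$. For digraphs no bound depending only on $k$ can work. Thomassen~\cite{Th} found $n$-vertex digraphs of minimum out-degree $\lfloor\frac12\log_2 n\rfloor$ with no even cycle, and hence with no $T\ora{K}_3$.

Two positive results are closest to ours. K\"uhn, Osthus and Young~\cite{KOY} proved that minimum out-degree $\sqrt{8k}\,n^{3/4}$ forces a $T\ora{K}_k$ in any digraph on $n$ vertices. Gir\~ao, Popielarz and Snyder~\cite{GPS}, improving on Gir\~ao and Snyder~\cite{GS}, proved that in a tournament minimum out-degree $(2+o(1))k^2$ is enough, whatever the number of vertices. Both proofs find short paths in a dense digraph.

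We give a single condition which accounts for the behaviour of tournaments and which also applies to very sparse digraphs. A natural way to move from tournaments to general digraphs is through the \emph{independence number}, the largest size of a set of vertices spanning no edge. Let $d(k,\alpha)$ be the least $d$ such that every digraph with independence number at most $\alpha$ and minimum out-degree at least $d$ contains a $T\ora{K}_k$. We know of no earlier upper bound for $\alpha\ge2$. Our first theorem determines this function up to an absolute constant.

\begin{theorem}\label{thm:alpha}
For all integers $k\ge3$ and $\alpha\ge1$,
\[
 \tfrac{1}{5000}\,k^2\log(2\alpha)\le d(k,\alpha)\le 10^5\,k^2\log(2\alpha).
\]
\end{theorem}

The upper bound uses just one property of these digraphs, namely that they have few vertices of small out-degree. This suggests asking, as Chv\'atal~\cite{Ch} did for Hamilton cycles, which degree sequences are sufficient. Say that a sequence $\mathbf d=(d_1\le\dots\le d_n)$ of non-negative integers \emph{forces} $T\ora{K}_k$ if every digraph on vertices $v_1,\dots,v_n$ with $d^+(v_i)\ge d_i$ for all $i$ contains a $T\ora{K}_k$. For $w>0$ put
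\[
 S_w(\mathbf d)=\min_{0\le j\le n/2}\ \sum_{i>j}e^{-(d_i-j)/w},
\]
where $j$ ranges over integers. The shift by $j$ corresponds to discarding the $j$ vertices of lowest degree. This one quantity answers the question, up to a constant factor in $w$.

\begin{theorem}\label{thm:sequences}
Let $k\ge3$ and $n\ge 6400k^2$, and let $\mathbf d=(d_1\le\dots\le d_n)$ satisfy $d_n\le n/2$.
\begin{enumerate}
\item If $S_w(\mathbf d)\le k^2$ for $w=3200k^2$, then $\mathbf d$ forces $T\ora{K}_k$.
\item If $S_w(\mathbf d)\ge k^2$ for $w=k^2/2500$, then $\mathbf d$ does not force $T\ora{K}_k$.
\end{enumerate}
\end{theorem}

The positive halves of both theorems follow from the next result, which applies to subdivisions of any digraph.

\begin{theorem}\label{thm:embedding}
Let $m\ge1$ be an integer and let $w=3200m$. Suppose that a digraph $D$ has at least $w$ vertices and
\begin{equation}\label{eq:kraft}
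 \sum_{v\in V(D)}e^{-d^+(v)/w}\le \frac{w}{20}.
\end{equation}
Then there is a set $Y$ of $200m$ vertices with the following property. For every digraph $F$ with at most $m$ edges and no isolated vertices, every injection $V(F)\to Y$ gives the branch vertices of a subdivision of $F$ in $D$.
\end{theorem}

For tournaments this recovers the quadratic bound of~\cite{GPS}, though with a worse constant and without their bound on the lengths of the paths. At the other extreme, if nothing is known except that $D$ has $n\ge3k^2$ vertices, then \eqref{eq:kraft} holds with $m=k^2$ as soon as $\delta^+(D)\ge3200k^2\log(n/k^2)$. So the factor $n^{3/4}$ in~\cite{KOY} can be replaced by a logarithm.

\subsection{Notation and Organization}
Digraphs are finite and have no loops or parallel edges, but two vertices may be joined in both directions. Paths and walks are directed, and $\log$ is the natural logarithm. We use $N^+(v)$, $N^-(v)$, $d^+(v)$ and $\delta^+(D)$ in the usual way, and for a set $X$ of vertices we write $d_X(v)=|N^+(v)\cap X|$. A \emph{$\rho$-random} set contains each vertex independently with probability $\rho$.

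Section~\ref{sec:upper} contains two lemmas, the proof of Theorem~\ref{thm:embedding}, and the positive halves of Theorems~\ref{thm:alpha} and~\ref{thm:sequences}. Section~\ref{sec:lower} gives the matching constructions. Section~\ref{sec:final} lists some open problems.

\section{Subdivisions of complete directed graphs}\label{sec:upper}

We shall find many vertices such that any two are joined, with good probability, by a path whose interior lies in a sparse random set. Disjoint paths then come from different classes of a random colouring. Random colourings of this kind were used by Alon and Linial~\cite{AL} to find cycles of length divisible by a given integer.

The difficulty is to make a path arrive at a prescribed vertex. For this we first pass to a subdigraph, as is done in~\cite{KOY}. We choose it by minimizing an exponential potential in the style of Erd\H{o}s and Selfridge~\cite{ES}.

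Throughout this section $w=3200m$ and
\[
 \lambda=e^{2/w},\qquad p=\lambda-1,\qquad \rho=50/w.
\]
Note that $p\le\rho/20$ and $\lambda^2-1\le3p\le\rho/2$. A \emph{core} in $D$ is a non-empty set $X\subseteq V(D)$, together with a probability measure $\mu$ on $X$ which is positive at every vertex, such that
\begin{itemize}
\item[(C1)] $d_X(v)\ge2w$ for every $v\in X$;
\item[(C2)] $\displaystyle\sum_{v\in W}\mu(v)\lambda^{d_{X\setminus W}(v)}\ge1$ for every $W\subseteq X$ with $|W|\ge w$.
\end{itemize}
We say that a vertex $x$ \emph{reaches} a set $\Gamma$ \emph{through} $R$ if there is a walk from $x$ to a vertex of $\Gamma$, possibly of length zero, in which every vertex after the first lies in $R$.

The first lemma is the heart of the proof. It says that a subset of a core is easy to reach if its measure is comparable with that of the heaviest in-neighbourhood.

\begin{lemma}\label{lem:reach}
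Let $(X,\mu)$ be a core and let $\Gamma\subseteq X$ be a non-empty set such that
\[
 \mu(N^-(u)\cap X)\le2\mu(\Gamma)\qquad\text{for every }u\in X.
\]
Let $R$ be a $\rho$-random set. Then each $x\in X$ reaches $\Gamma$ through $R$ with probability at least $3/4$.
\end{lemma}

The idea is to search backwards from $\Gamma$. If a large set $W$ is never found, then the sum in (C2) is at least $1$ when the search ends. We shall see that the search tends to drive this sum down.

\begin{proof}
Put $\gamma=\mu(\Gamma)$. We maintain a set $I_t$ of \emph{examined} vertices and a disjoint set $W_t$ of vertices not yet found, starting with $I_0=\varnothing$ and $W_0=X\setminus\Gamma$. If $I_t\cup W_t\ne X$, choose $u_t\in X\setminus(I_t\cup W_t)$ by some fixed rule and reveal the indicator $\xi_t$ of the event $u_t\in R$. Set $I_{t+1}=I_t\cup\{u_t\}$ and
\[
 W_{t+1}=\begin{cases}W_t\setminus N^-(u_t)&\text{if }\xi_t=1,\\ W_t&\text{if }\xi_t=0.\end{cases}
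\]
Given the past, $\xi_t=1$ with probability $\rho$. The search ends at a time $\sigma\le|X|$, at which $I_\sigma=X\setminus W_\sigma$. By induction, every vertex of $X\setminus W_t$ reaches $\Gamma$ through $R$, and no vertex of $W_t$ has an out-neighbour in $I_t\cap R$.

\begin{claim}\label{claim:small}
$\Prob(|W_\sigma|\ge w)\le0.24$.
\end{claim}

\begin{proof}
Define
\[
 a_t=\mu(X\setminus W_t),\qquad
 M_t=\sum_{v\in W_t}\mu(v)\lambda^{d_{I_t}(v)},\qquad
 N_t=\sum_{v\in W_t}\mu(v)\lambda^{2d_{I_t}(v)}.
\]
For $t<\sigma$ let $A_t=W_t\cap N^-(u_t)$, and put
\[
 b_t=\mu(A_t),\qquad
 r_t=\sum_{v\in A_t}\mu(v)\lambda^{d_{I_t}(v)},\qquad
 s_t=\sum_{v\in A_t}\mu(v)\lambda^{2d_{I_t}(v)}.
\]
These three numbers are known before $\xi_t$ is revealed. We have $b_t\le r_t$, and $b_t\le2\gamma$ by hypothesis. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 r_t^2\le b_ts_t\le2\gamma s_t .
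\end{equation}
In step $t$ the triple $(a_t,M_t,N_t)$ changes by
\[
 (b_t,\,-r_t,\,-s_t)\ \text{ if }\xi_t=1,\qquad\qquad
 (0,\,pr_t,\,(\lambda^2-1)s_t)\ \text{ if }\xi_t=0.
\]

Consider the martingale
\[
 Z_t=\sum_{i<\min(t,\sigma)}p\,r_i\,(1-\xi_i/\rho).
\]
If $\xi_t=0$, then $Z_t$ and $M_t+a_t/2$ both increase by $pr_t$. If $\xi_t=1$, then $Z_t$ decreases by at most $pr_t/\rho\le r_t/2$, while $M_t+a_t/2$ decreases by $r_t-b_t/2\ge r_t/2$. As $M_0+a_0/2\le1$, it follows that $M_\sigma+a_\sigma/2\le1+Z_\sigma$. If $|W_\sigma|\ge w$, then $M_\sigma\ge1$ by (C2). Hence
\begin{equation}\label{eq:deviation}
 |W_\sigma|\ge w\quad\text{implies}\quad Z_\sigma\ge a_\sigma/2 .
\end{equation}

Next we bound the variance of $Z$ at a stopping time $\tau\le\sigma$. Given the past, the expected change of $N_t$ in step $t$ is at most $(-\rho+\lambda^2-1)s_t\le-\rho s_t/2$. Also $N_0=1-\gamma$ and $N_\tau\ge1-a_\tau$. Therefore
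\[
 \E\sum_{t<\tau}s_t\le\frac2\rho\,\E(N_0-N_\tau)\le\frac2\rho\,\E(a_\tau-\gamma).
\]
The increment of $Z$ in step $t$ has conditional variance at most $p^2r_t^2/\rho$. Using \eqref{eq:cs} and $p\le\rho/20$, we get
\begin{equation}\label{eq:variance}
 \E Z_\tau^2\le\frac{p^2}{\rho}\cdot2\gamma\cdot\frac2\rho\,\E(a_\tau-\gamma)\le\frac{\gamma}{100}\,\E(a_\tau-\gamma).
\end{equation}

For an integer $i\ge0$, let $E_i$ be the event that $|W_\sigma|\ge w$ and $2^i\gamma\le a_\sigma<2^{i+1}\gamma$. Let $\tau$ be the first time at which $a_t\ge2^{i+1}\gamma$, or $\sigma$ if there is no such time. Since $a_t$ grows by at most $2\gamma$ in a step, $a_\tau-\gamma\le3\cdot2^i\gamma$. On $E_i$ we have $\tau=\sigma$, so $Z_\tau\ge2^{i-1}\gamma$ by \eqref{eq:deviation}. By \eqref{eq:variance} and Markov's inequality,
\[
 \Prob(E_i)\le\frac{3\cdot2^i\gamma^2/100}{4^{i-1}\gamma^2}=0.12\cdot2^{-i}.
\]
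As $a_\sigma\ge\gamma$, the events $E_i$ cover the event $|W_\sigma|\ge w$. Summing over $i$ proves the claim.
\end{proof}

Suppose now that $x\in W_\sigma$ and $|W_\sigma|<w$. By (C1), at least $w$ out-neighbours of $x$ were examined, and the first $w$ of these were all found to lie outside $R$. This has probability at most $(1-\rho)^w\le e^{-50}$. With Claim~\ref{claim:small} we obtain $\Prob(x\in W_\sigma)\le0.24+e^{-50}<1/4$.
\end{proof}

Lemma~\ref{lem:reach} shows that every core has one vertex which is easy to reach, namely the one with the heaviest in-neighbourhood. To get many such vertices we delete this vertex and find a new core inside what remains. The deleted vertices must still be able to reach the later cores, so we arrange that these keep at least half of the measure of the first.

\begin{lemma}\label{lem:cores}
Suppose that $D$ has at least $w$ vertices and satisfies \eqref{eq:kraft}, and let $\ell=w/16=200m$. Then there are cores $(X_1,\mu_1),\dots,(X_\ell,\mu_\ell)$ and vertices $y_j\in X_j$ such that
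\begin{enumerate}
\item $y_j$ maximizes $\mu_j(N^-(u)\cap X_j)$ over $u\in X_j$;
\item $X_{j+1}\subseteq X_j\setminus\{y_j\}$ for $j<\ell$;
\item $\mu_1(X_\ell)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(X)=\sum_{v\in X}e^{-d_X(v)/w}$, and let $X_1$ minimize $\Phi$ among all sets of at least $w$ vertices. By \eqref{eq:kraft}, $\Phi(X_1)\le w/20$. For $v\in X\subseteq X_1$ put
\[
 \psi_X(v)=e^{(d_{X_1}(v)-2d_X(v))/w},\qquad\Psi(X)=\sum_{v\in X}\psi_X(v).
\]
Then $\psi_X(v)\ge e^{-d_X(v)/w}$, so $\Psi(X)\ge\Phi(X)$, with equality for $X=X_1$. Moreover,
\begin{equation}\label{eq:tilt}
 \psi_W(v)=\psi_X(v)\lambda^{d_{X\setminus W}(v)}\qquad\text{for }v\in W\subseteq X.
\end{equation}
Call $X\subseteq X_1$ \emph{optimal} if $|X|\ge w$ and $\Psi(W)\ge\Psi(X)$ for every $W\subseteq X$ with $|W|\ge w$. The set $X_1$ is optimal.

\begin{claim}\label{claim:core}
If $X$ is optimal and $\Psi(X)\le w/16$, then $|X|>w$, and $X$ with the measure $\psi_X/\Psi(X)$ is a core.
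\end{claim}

\begin{proof}
Property (C2) is immediate from \eqref{eq:tilt}. If $|X|=w$, then $\Psi(X)\ge\Phi(X)\ge w/e$, which is false. So $|X|>w$, and for each $v\in X$ optimality and \eqref{eq:tilt} give
\[
 \Psi(X)\le\Psi(X\setminus\{v\})\le\lambda\bigl(\Psi(X)-\psi_X(v)\bigr).
\]
Hence
\[
 e^{-d_X(v)/w}\le\psi_X(v)\le(1-\lambda^{-1})\Psi(X)\le\frac2w\cdot\frac{w}{16}<e^{-2},
\]
which proves (C1).
\end{proof}

Suppose that $j\le\ell$ and that $X_j$ is optimal with $\Psi(X_j)\le\lambda^{j-1}\Phi(X_1)$. This is at most $e^{1/8}w/20<w/16$, so Claim~\ref{claim:core} gives a core $(X_j,\mu_j)$. Choose $y_j$ as in (1). If $j<\ell$, let $X_{j+1}$ minimize $\Psi$ among the subsets of $X_j\setminus\{y_j\}$ with at least $w$ vertices. Then $X_{j+1}$ is optimal and $\Psi(X_{j+1})\le\Psi(X_j\setminus\{y_j\})\le\lambda\Psi(X_j)$, so the construction continues.

It remains to check (3). We have $\mu_1(v)=e^{-d_{X_1}(v)/w}/\Phi(X_1)$. By the choice of $X_1$ and the Cauchy--Schwarz inequality,
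\[
 \Phi(X_1)^2\le\Phi(X_\ell)^2\le\Bigl(\sum_{v\in X_\ell}e^{-d_{X_1}(v)/w}\Bigr)\Psi(X_\ell)\le\mu_1(X_\ell)\,e^{1/8}\,\Phi(X_1)^2.
\]
Thus $\mu_1(X_\ell)\ge e^{-1/8}>1/2$.
\end{proof}

We can now prove the embedding theorem. We use Harris's inequality~\cite{Ha}: if $A$ is a random set whose elements are chosen independently, $f$ is increasing and $g$ is decreasing, then $\E[f(A)g(A)]\le\E f(A)\,\E g(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Apply Lemma~\ref{lem:cores} and let $Y=\{y_1,\dots,y_\ell\}$. These $200m$ vertices are distinct.

\begin{claim}\label{claim:pairs}
Let $i\ne j$ and let $R$ be a $2\rho$-random set. With probability at least $9/16$ there is a path from $y_i$ to $y_j$ whose interior lies in $R$.
\end{claim}

\begin{proof}
We may assume that $R\supseteq R_1\cup R_2$, where $R_1$ and $R_2$ are independent $\rho$-random sets. Since $\mu_1(X_\ell)\ge1/2$, Lemma~\ref{lem:reach} applies to $(X_1,\mu_1)$ with $\Gamma=X_\ell$. So with probability at least $3/4$ the vertex $y_i$ reaches some $x\in X_\ell$ through $R_1$.

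Condition on such an $R_1$ and fix $x$, noting that $x\in X_j$. By the choice of $y_j$, Lemma~\ref{lem:reach} also applies to $(X_j,\mu_j)$ with $\Gamma=N^-(y_j)\cap X_j$, which is non-empty because $X_j$ spans an edge. So with probability at least $3/4$ the vertex $x$ reaches an in-neighbour of $y_j$ through $R_2$. The resulting walk from $y_i$ to $y_j$ contains the required path.
\end{proof}

Identify $V(F)$ with its image $B\subseteq Y$, so that $|B|\le2m$. Colour the vertices of $D$ independently and uniformly with $L=32m=1/(2\rho)$ colours. Fix an edge $xy$ of $F$, and call a colour \emph{good} for $xy$ if there is a path from $x$ to $y$ whose interior vertices have this colour and avoid $B$. A given colour class meets $B$ with probability at most $2m/L=1/16$. So by Claim~\ref{claim:pairs} each colour is good with the same probability $q\ge1/2$.

Let $A$ be the class of one colour. The event that this colour is good is increasing in $A$. Given $A$, the class of a second colour is a $1/(L-1)$-random subset of $V(D)\setminus A$, so the conditional probability that it is good is decreasing in $A$. By Harris's inequality, both are good with probability at most $q^2$.

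The number of good colours therefore has mean at least $L/2$ and variance at most $L/4$. By Chebyshev's inequality it is smaller than $L/4=8m$ with probability at most $4/L=1/(8m)$. So in some colouring every edge of $F$ has at least $8m$ good colours. Choose distinct good colours for the edges greedily. The corresponding paths are internally disjoint and their interiors avoid $B$, so they form a subdivision of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}(1)]
Let $j$ attain the minimum in $S_w(\mathbf d)$, and delete $v_1,\dots,v_j$. At least $n/2\ge w$ vertices remain, and each remaining $v_i$ has out-degree at least $d_i-j$. The sum in \eqref{eq:kraft} is now at most $k^2\le w/20$, so Theorem~\ref{thm:embedding} applies with $m=k^2$.
\end{proof}

For Theorem~\ref{thm:alpha} we need a standard count, whose tournament case is also used in~\cite{GPS}.

\begin{fact}\label{fact:few}
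Let $t$ be a positive integer. A digraph with independence number at most $\alpha$ has at most $2\alpha t$ vertices of out-degree less than $t$.
\end{fact}

\begin{proof}
The underlying graph on the set $U$ of these vertices has average degree at most $2(t-1)$. By Tur\'an's theorem, $\alpha\ge|U|/(2t-1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:alpha}]
Let $m=k^2$ and $r=\lceil4\log(160\alpha)\rceil$. Then $r\le31\log(2\alpha)$, so $rw\le10^5m\log(2\alpha)$. Suppose that $D$ has independence number at most $\alpha$ and $\delta^+(D)\ge rw$. Clearly $D$ has more than $w$ vertices. Group them by the value of $i=\lfloor d^+(v)/w\rfloor$. By Fact~\ref{fact:few},
\[
 \sum_ve^{-d^+(v)/w}\le\sum_{i\ge r}2\alpha(i+1)w\,e^{-i}\le2\alpha w\sum_{i\ge r}(2/e)^i\le8\alpha w\,e^{-r/4}\le\frac{w}{20}.
\]
So Theorem~\ref{thm:embedding} gives a $T\ora{K}_k$.
\end{proof}

\section{Digraphs without complete subdivisions}\label{sec:lower}

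We now show that the exponential sum in \eqref{eq:kraft} is the right one. The reason is Kraft's identity: positive integers $h_1,\dots,h_t$ are the depths of the leaves of a full binary tree if and only if $\sum_i2^{-h_i}=1$. Here \emph{full} means that every internal node has a left and a right child.

The next lemma turns any such tree into a digraph with no $T\ora{K}_k$. Hierarchical constructions of digraphs with large out-degree go back to Thomassen~\cite{Th} and Mader~\cite{Ma}; see also~\cite{DMMS}. Ours has to gain order $k^2$ in the out-degree at each level.

\begin{lemma}\label{lem:tree}
For every $k\ge3$ there is an integer $s$ with $k^2/2500\le s\le k^2/3$ such that the following holds. For every full binary tree there is a digraph with no $T\ora{K}_k$ whose vertex set is partitioned into blocks $B_x$ of size $s$, one for each leaf $x$, such that
\begin{enumerate}
\item if $x$ has depth $h$, then every vertex of $B_x$ has out-degree at least $hs$;
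\item if the leaves $x$ and $x'$ are siblings, then any two vertices of $B_x\cup B_{x'}$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each block induce a transitive tournament. For a node $z$, let $V_z$ be the union of the blocks of the leaves below $z$, where a leaf counts as lying below itself. We shall choose a leaf $g(z)$ below each node $z$. For every node $z$ other than the root, with sibling $z'$, add all edges from $V_{z'}$ to $B_{g(z)}$. Then (1) and (2) hold for any choice of $g$.

An \emph{entrance} of $V_z$ is a vertex of $V_z$ with an in-neighbour outside $V_z$. The edges added for a proper descendant of $z$ lie inside $V_z$. So every entrance of $V_z$ lies in a block $B_{g(y)}$, where $y$ is $z$ or an ancestor of $z$, and $g(y)$ is below $z$.

Suppose first that $k<50$. Take $s=1$ and let $g(z)$ be the leftmost leaf below $z$. Then each $V_z$ has at most one entrance. If there were a $T\ora{K}_3$, take a deepest node whose set contains all three branch vertices. It has a child $z$ such that $V_z$ contains exactly two of them. The two paths from the third branch vertex to these two would both contain the entrance of $V_z$, which is impossible.

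Now suppose that $k\ge50$, and take $s=\lfloor k^2/1000\rfloor$. For an internal node $z$, let $g(z)$ be the leftmost leaf below the \emph{right} child of $z$. If $y$ is a proper ancestor of a node $z$ and $g(y)$ is below $z$, then the path from $y$ to $z$ consists of one right step followed only by left steps. This determines $y$. Consequently:
\begin{itemize}
\item the entrances of each $V_z$ lie in at most two blocks;
\item each leaf equals $g(z)$ for at most two nodes $z$.
\end{itemize}
Assume for a contradiction that there is a $T\ora{K}_k$.

\begin{claim}\label{claim:block}
Each block contains at most $k/10$ branch vertices.
\end{claim}

\begin{proof}
Let $B_x$ contain $b$ branch vertices. As $B_x$ is acyclic, at least $\binom b2$ of the paths between them leave $B_x$. Each such path returns along an edge from a set $V_{z'}$, where $z'$ is the sibling of a node $z$ with $g(z)=x$. This set is disjoint from $B_x$, so one of its entrances is an interior vertex of the path. There are at most $4s$ such entrances, so $b(b-1)\le8s\le0.008k^2$. If $b>k/10$, then $b-1>0.08k$ because $k\ge50$, and this is a contradiction.
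\end{proof}

Take a deepest node whose set contains more than $2k/3$ branch vertices. By Claim~\ref{claim:block} it is not a leaf, so it has a child $z$ such that $V_z$ contains between $k/3$ and $2k/3$ branch vertices. By Claim~\ref{claim:block} again, at least $k/3-k/5=2k/15$ of these are not entrances of $V_z$. Each path of the subdivision that runs to one of them from a branch vertex outside $V_z$ has an entrance in its interior. Hence $(k/3)(2k/15)\le2s\le k^2/500$, which is false.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:alpha}]
Apply Lemma~\ref{lem:tree} to the complete binary tree of depth $h=\lfloor\log_2(2\alpha)\rfloor\ge1$. By (2) the digraph has independence number at most $2^{h-1}\le\alpha$. By (1) its minimum out-degree is at least $hs\ge k^2\log(2\alpha)/5000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}(2)]
We split $v_1,\dots,v_n$ into consecutive intervals and put a digraph with no $T\ora{K}_k$ on each. Every vertex also sends an edge to all vertices in earlier intervals. A $T\ora{K}_k$ is strongly connected and would have to lie in one interval, so the whole digraph has none.

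Suppose that $v_1,\dots,v_j$ have been dealt with, where $0\le j<n$. Write $e_i=d_{j+i}-j$ for $1\le i\le n-j$. This is the out-degree that $v_{j+i}$ needs inside the next interval, should it belong to it. If $e_1\le0$, let the next interval be $\{v_{j+1}\}$.

Otherwise $j<d_{j+1}\le n/2$ and every $e_i$ is positive. Let $s$ be as in Lemma~\ref{lem:tree}. Since $s\ge w=k^2/2500$,
\[
 \sum_i2^{-e_i/s}\ge\sum_ie^{-e_i/w}\ge S_w(\mathbf d)\ge k^2\ge3s.
\]
For $1\le t\le(n-j)/s$ put $h_t=\lceil e_{ts}/s\rceil$. The terms with $i<s$ contribute less than $s$ to the first sum. A term with $\lfloor i/s\rfloor=t\ge1$ is at most $2\cdot2^{-h_t}$, and there are at most $s$ of these for each $t$. It follows that $\sum_t2^{-h_t}\ge1$.

Let $q$ be least such that $\sum_{t\le q}2^{-h_t}\ge1$. The sequence $h_t$ is non-decreasing, so the preceding partial sum is a multiple of $2^{-h_q}$, and therefore $\sum_{t\le q}2^{-h_t}=1$. Take a full binary tree with leaves of depths $h_1,\dots,h_q$. Put the digraph of Lemma~\ref{lem:tree} on the next $qs$ vertices, with the $t$-th block on the $t$-th group of $s$ consecutive vertices. Each vertex of this block gets out-degree at least $h_ts\ge e_{ts}$ inside the interval, as required.
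\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

The proof of the upper bound in Theorem~\ref{thm:alpha} works for every $m$. It shows that minimum out-degree $10^5m\log(2\alpha)$ forces a subdivision of every digraph with $m$ edges and no isolated vertices, which extends the corresponding statement for tournaments in~\cite{GPS}. The bound in terms of $n$ noted in the introduction is also best possible up to the constant. For $n\ge3k^2$, Lemma~\ref{lem:tree} applied to the complete binary tree of depth $\lfloor\log_2(2n/k^2)\rfloor$ gives a digraph with at most $n$ vertices, minimum out-degree at least $k^2\log(n/k^2)/2500$ and no $T\ora{K}_k$.

Theorem~\ref{thm:sequences} says that out-degrees alone give essentially nothing beyond \eqref{eq:kraft}, so further progress must use other information. Alon and Linial~\cite{AL} showed that, for cycles of length divisible by a fixed integer, it is enough for the minimum out-degree to be logarithmic in the maximum in-degree $\Delta^-$.

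\begin{question}
Is there a constant $C$ such that every digraph $D$ with $\delta^+(D)\ge Ck^2\log(2+\Delta^-(D))$ contains a $T\ora{K}_k$?
\end{question}

Our method does not answer this, because a sparse random subset of a very long blown-up cycle typically spans no cycle at all.

Finally, the digraphs of Lemma~\ref{lem:tree} have separators of size $O(k^2)$, however large their out-degrees. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACH} asked whether sufficiently large strong vertex-connectivity forces a $T\ora{K}_k$; see also~\cite{GSS}. We have not been able to settle this. Theorem~\ref{thm:alpha} shows that, for fixed $k$, the independence number of a counterexample must be exponential in its connectivity.

\begin{thebibliography}{99}

\bibitem{ACH} P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e, \emph{Subdivisions in digraphs of large out-degree or large dichromatic number}, Electron. J. Combin. \textbf{26} (2019), P3.19.

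\bibitem{AL} N.~Alon and N.~Linial, \emph{Cycles of length $0$ modulo $k$ in directed graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 114--119.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs}, European J. Combin. \textbf{19} (1998), 883--887.

\bibitem{Ch} V.~Chv\'atal, \emph{On Hamilton's ideals}, J. Combin. Theory Ser. B \textbf{12} (1972), 163--168.

\bibitem{DMMS} M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, \emph{Immersing complete digraphs}, arXiv:1109.3741.

\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{GPS} A.~Gir\~ao, K.~Popielarz and R.~Snyder, \emph{Subdivisions of digraphs in tournaments}, arXiv:1908.03733.

\bibitem{GS} A.~Gir\~ao and R.~Snyder, \emph{Highly linked tournaments with large minimum out-degree}, arXiv:1801.08249.

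\bibitem{GSS} L.~Gishboliner, R.~Steiner and T.~Szab\'o, \emph{Oriented cycles in digraphs of large outdegree}, arXiv:2008.13224.

\bibitem{Ha} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. \textbf{5} (1996), 79--90.

\bibitem{KOY} D.~K\"uhn, D.~Osthus and A.~Young, \emph{A note on complete subdivisions in digraphs of large outdegree}, arXiv:math/0605178.

\bibitem{Ma} W.~Mader, \emph{Degree and local connectivity in digraphs}, Combinatorica \textbf{5} (1985), 161--165.

\bibitem{Th} C.~Thomassen, \emph{Even cycles in directed graphs}, European J. Combin. \textbf{6} (1985), 85--89.

\end{thebibliography}

\end{document}
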